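\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{define}[theorem]{Definition}
\newtheorem*{question}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lam}{\hat\Lambda}
\newcommand{\Sk}{\mathfrak{F}}

\title[The dual of the Kauffman skein module]{The dual of the Kauffman skein module: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kalfagianni described the dual of the Kauffman skein module for atoroidal $\Q$-homology 3-spheres and for $\Z$-homology 3-spheres, assuming $\pi_2=0$. We give a short proof in the atoroidal case. In the toroidal case we show that her extension theorem, which supplies the isomorphism, is false. Whether the two modules are abstractly isomorphic in that case is left open.

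\medskip
\noindent{\bf Mathematics Subject Classification (2020).} 57K31, 57K16.
\end{abstract}

\maketitle

\section{Introduction}

The Kauffman polynomial \cite{kau} of links in $S^3$ is determined by its skein relations and its value on the unknot. In another 3-manifold one hopes to prescribe a value for each homotopy class of links without contractible components. A theorem of this kind, with power series as values, is the main result of \cite{ka}. Our purpose is to simplify its proof and to correct its statement.

Let $M$ be an oriented $\Q$-homology 3-sphere. It is \emph{atoroidal} if $\pi_1(M)$ contains no $\Z^2$. Links are smooth, non-empty, unordered and unoriented, and $U$ is the zero-framed unknot in a small ball. A \emph{skein quadruple} $(L_+,L_-,L_o,L_\infty)$ consists of framed links that agree outside a ball. Inside it, $L_+$ has one crossing, $L_-$ has the opposite crossing, and $L_o$, $L_\infty$ are the $A$- and $B$-smoothings of $L_+$; the framings there are perpendicular to the page. Adding a positive or a negative curl to $L$ gives $L_r$ or $L_l$. Thus $(L_r,L_l,L\sqcup U,L)$ is a skein quadruple.

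\begin{define}
Let $R$ be a commutative ring with a unit $a$ and an element $z$. A \emph{skein invariant} is an $R$-valued invariant $F$ of framed links in $M$ such that
\begin{gather}
F(L_+)-F(L_-)=z\,[F(L_o)-F(L_\infty)],\label{skein}\\
F(L_r)=aF(L),\qquad F(L_l)=a^{-1}F(L).\label{frame}
\end{gather}
\end{define}

The coefficients used in \cite{ka} are
\begin{equation}\label{coeff}
\Lam=\C[[x,y]],\qquad a=ie^y,\qquad z=ie^x+ie^{-x}.
\end{equation}
For these, the skein invariants form the dual $\Sk^*(M)=\Hom_{\Lam}(\Sk(M),\Lam)$ of the Kauffman skein module $\Sk(M)$.

Let $\hat\pi$ be the set of non-trivial conjugacy classes of $\pi_1(M)$ up to inversion. Choose one framed link realizing each non-empty finite multiset in $\hat\pi$, and let $\B$ consist of these links and $U$. The links $B\sqcup U^j$, with $B\in\B$ and $j\geq0$, are the \emph{initial links}. Each link $L$ is homotopic to exactly one of them, denoted $CL$. The set $\B$ indexes the monomial basis of the symmetric algebra $S(\hat\pi)$ of the free $\Lam$-module on $\hat\pi$. So the dual $S^*(\hat\pi)$ is the module $\Lam^{\B}$ of all maps $\B\to\Lam$.

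\begin{theorem}\label{main}
Let $M$ be an atoroidal $\Q$-homology 3-sphere with $\pi_2(M)=0$. For any choice of $\B$, every map $\B\to\Lam$ extends to a skein invariant with the coefficients \eqref{coeff}. Moreover, as $\Lam$-modules,
$$\Sk^*(M)\cong S^*(\hat\pi).$$
\end{theorem}

We deduce this from the following result.

\begin{theorem}\label{main2}
Let $M$ be as in Theorem \ref{main} and let $k$ be an integral domain of characteristic zero. Suppose that $a,z,\delta\in k[[h]]$ satisfy
$$a\in 1+hk[[h]],\qquad 0\neq z\in hk[[h]],\qquad a-a^{-1}=z(\delta-1).$$
Then every map $\B\to k[[h]]$ extends uniquely to a skein invariant.
\end{theorem}

Take $h=x$ and $z=e^x-e^{-x}$. With $k=\C$ and $a=e^{(n+1)x}$ we obtain the series of \cite[Theorem 4.1]{ka}. With $k=\C[[y]]$ and $a=e^{xy}$ we obtain a two variable theory in which restriction to $\B$ is an isomorphism onto $S^*(\hat\pi)$.

Theorem 1.4 of \cite{ka} asserts more: that restriction $\Sk^*(M)\to\Lam^\B$ is bijective with the coefficients \eqref{coeff}, and that this also holds for toroidal $\Z$-homology 3-spheres with $\pi_2=0$. Both additional assertions fail.

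\begin{prop}\label{false}
\
\begin{enumerate}
\item[(a)] There is a toroidal $\Z$-homology 3-sphere with $\pi_2=0$ for which restriction $\Sk^*(M)\to\Lam^\B$ is not onto for some $\B$, and the existence statement of Theorem \ref{main2} fails for every $\B$.
\item[(b)] For every hyperbolic $\Z$-homology 3-sphere there is a $\B$ for which restriction $\Sk^*(M)\to\Lam^\B$ is not injective.
\end{enumerate}
In both parts $\B$ can be taken to obey the conventions of \cite{ka}: each component of an initial link is a zero-framed initial knot.
\end{prop}

One part of \cite[Theorem 1.3]{ka} is neither proved nor refuted here, namely the existence of an abstract isomorphism in the toroidal case. The proof in \cite{ka} uses restriction to $\B$, which Proposition \ref{false}(a) rules out. By Lemma \ref{dual}, the remaining statement is equivalent to a positive answer to the following.

\begin{question}
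Is $\Sk^*(M)$ infinitely generated for every toroidal $\Z$-homology 3-sphere $M$ with $\pi_2(M)=0$?
\end{question}

As in \cite{ka}, we construct the series one coefficient at a time, by integrating invariants of singular links. This method comes from Lin \cite{lin} and Kalfagianni--Lin \cite{kalin}; see also Vassiliev \cite{vas}. Our Theorem \ref{integration} is an unoriented form of the atoroidal case of \cite[Theorem 3.1.2]{kalin}, and its local step and the use of centralizers are theirs. Sliding a knot along itself, as we do in the global step, is used by Chernov \cite{chernov}. Kaiser \cite{kaiser2} has proved a HOMFLYPT counterpart of Theorem \ref{main2} by means of 2-groupoids. The obstruction in Proposition \ref{false}(a) is an unoriented string bracket of Chas and Sullivan \cite{cs}; its role in skein theory is explained in \cite{kaiser1,kaiser2}.

The main simplification is to integrate the \emph{error} in \eqref{skein} of a function that already satisfies \eqref{frame}. The leading term of this error does not see the framing. So we need no integration theory for framed links, no affine self-linking invariants and no framing control along homotopies. In addition, Lemma \ref{group} replaces both the study of inessential tori and the induction on contractible components.

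Section 2 contains the integration theorem. Section 3 gives the toroidal counterexample and is not used elsewhere. Section 4 proves Theorems \ref{main2} and \ref{main}, and then Proposition \ref{false}(b).

\section{Unframed singular link invariants}

In this section $M$ is as in Theorem \ref{main}, links carry no framing, and $\A$ is a torsion free abelian group.

\subsection{Singular links and the integration theorem}
A \emph{singular link of order $n$} is an immersed union of circles whose only singularities are $n$ double points, each with independent tangent vectors. We consider it up to deformation through such immersions. A double point has two resolutions. It is \emph{signed} if one of them has been named $+$ and the other $-$. We write $\times$ for a signed double point.

\begin{theorem}\label{integration}
Let $f$ be an $\A$-valued invariant of signed singular links of order one. Suppose that:
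\begin{enumerate}
\item[(i)] $f$ changes sign when the sign of the double point is reversed;
\item[(ii)] $f(L_\times)=0$ if $\times$ is the double point of a small planar curl;
\item[(iii)] $f(L_{\times+})-f(L_{\times-})=f(L_{+\times})-f(L_{-\times})$ for every $L_{\times\times}$ of order two.
\end{enumerate}
Then there is an $\A$-valued link invariant $g$ that vanishes on the initial links and satisfies $g(L_+)-g(L_-)=f(L_\times)$.
\end{theorem}

Atoroidality is used only in the next lemma. Write $Z(\gamma)$ for the centralizer of $\gamma\in\pi_1(M)$.

\begin{lemma}\label{group}
A homomorphism $\psi:Z(\gamma)\to\A$ with $\psi(\gamma)=0$ is zero.
\end{lemma}

\begin{proof}
If $\pi_1(M)$ is finite or $\gamma=1$, then $Z(\gamma)$ has finite abelianization and we are done. Otherwise the universal cover of $M$ is non-compact with $\pi_2=0$, hence contractible. So $\pi_1(M)$ is torsion free and $\gamma$ has infinite order. Let $\beta\in Z(\gamma)$. As $\langle\beta,\gamma\rangle\not\cong\Z^2$, there is a non-trivial relation $\beta^p=\gamma^q$, necessarily with $p\neq0$. Then $p\,\psi(\beta)=0$, so $\psi(\beta)=0$.
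\end{proof}

\subsection{Proof of Theorem \ref{integration}}
Let $P$ be a union of $m$ circles and $\mathcal M$ the space of all smooth maps $P\to M$. A generic path $\Phi$ between embeddings consists of embeddings, except at finitely many times when it passes through a singular link of order one from one resolution to the other. Sign each such double point so that the path goes from $-$ to $+$, and let $X_\Phi$ be the sum of the values of $f$. This is additive under concatenation, and by (i) it changes sign when $\Phi$ is reversed.

\smallskip
\underline{Contractible loops.} Let $\Phi$ bound a disc of maps in $\mathcal M$. Having a double point is a condition of codimension one. Having two double points, or a zero of the derivative, has codimension two. Triple points, tangencies and all further degenerations have codimension at least three. So by multijet transversality we may perturb the disc, relative to its boundary, to the usual generic form (compare \cite{lin,vas}). The non-embeddings then form a finite graph, whose edges consist of singular links of order one and whose interior vertices are of two kinds:
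\begin{itemize}
\item a singular link of order two, where two arcs of the graph cross;
\item a cusp, with local model $t\mapsto(t^2,\,t^3-\lambda_1t,\,\lambda_2t)$, where the edge $\{\lambda_1>0,\ \lambda_2=0\}$ ends. The double point along this edge is that of a small planar curl.
\end{itemize}
By (i), $X_\Phi$ is the sum of the values of $X$ on small circles about these vertices. They vanish by (iii) and (ii) respectively. Hence $X_\Phi=0$.

\smallskip
\underline{Arbitrary loops.} It follows that $X$ defines a homomorphism $\pi_1(\mathcal M,L)\to\A$ for each embedding $L$. The space $\mathcal M$ is a product of $m$ free loop spaces. Each fibers over $M$ by evaluation at a point, and the fiber has fundamental group $\pi_2(M)=0$. The homotopy exact sequence gives
$$\pi_1(\mathcal M,L)\cong Z(\gamma_1)\times\dots\times Z(\gamma_m),$$
where $\gamma_j$ is the class of the $j$-th component. The element $\gamma_j$ of the $j$-th factor is represented by rotating the parametrization of that component once. This loop consists of embeddings, so $X$ vanishes on it. By Lemma \ref{group}, $X$ vanishes on every factor, and thus on all loops.

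\smallskip
\underline{Parametrizations.} For homotopic embeddings $L,L'$ we may now write $X(L,L')$ for the sum along any generic path from $L$ to $L'$. If $\rho$ is a diffeomorphism of $P$, then $X(L\rho,L'\rho)=X(L,L')$. Some power $\rho^n$, $n\geq1$, is isotopic to the identity. So if $L\rho$ is homotopic to $L$, then
$$n\,X(L,L\rho)=X(L,L\rho^n)=0,$$
and $X(L,L\rho)=0$. Therefore $g(L):=X(CL,L)$ does not depend on which homotopic parametrizations of $CL$ and $L$ are used. This is the required invariant. \qed

\section{An obstruction in toroidal 3-manifolds}

\begin{proof}[Proof of Proposition \ref{false}(a)]
Glue two figure-eight knot exteriors along their boundary torus $T$, exchanging meridians and longitudes. The result is an aspherical $\Z$-homology 3-sphere $M$ with $\pi_1(M)=G_1*_HG_2$, where $H=\pi_1(T)$. In the hyperbolic knot group $G_j$, the subgroup $H$ is the stabilizer of a point at infinity, and its non-trivial elements fix no other point. Hence
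\begin{equation}\label{mal}
H\cap wHw^{-1}=1\qquad\text{for } w\in G_j\setminus H.
\end{equation}

Let $J$ be a knot crossing $T$ at two points, whose two arcs represent $u\in G_1\setminus H$ and $v\in G_2\setminus H$. Foliate $T$ by parallel circles, of class $c\neq 1$, with the two points on different leaves. The other leaves fill two annuli. Let $L$ be the union of $J$ with a leaf from the first annulus, and $L'$ its union with a leaf from the second. Frame the leaves along $T$, and fix any framing of $J$.

We can pass from $L$ to $L'$ by moving the leaf across either point of $J\cap T$. Each move is a single crossing change. So every skein invariant satisfies
\begin{equation}\label{torus}
F(L)-F(L')=\pm z\,[F(N_1)-F(N_2)]=\pm z\,[F(N_3)-F(N_4)],
\end{equation}
where the smoothings $N_1,\dots,N_4$ are knots representing
$$ucv,\qquad uc^{-1}v,\qquad uvc,\qquad uvc^{-1}.$$

We claim that these are four distinct elements of $\hat\pi$. By the conjugacy theorem for amalgams \cite[Theorem 4.6]{mks}, products $u_1v_1$ and $u_2v_2$ with $u_j\in G_1\setminus H$ and $v_j\in G_2\setminus H$ are conjugate only if
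$$u_2=du_1e,\qquad v_2=e^{-1}v_1d^{-1}\qquad\text{for some } d,e\in H.$$
Let $p,q,p',q'\in H$. If $(up)(vq)$ is conjugate to $(up')(vq')$, then \eqref{mal} forces $d=e=1$, so $p=p'$ and $q=q'$. If its inverse is conjugate to $(up')(vq')$, then $u=du^{-1}e$ for some $d,e\in H$. The element $w=ud^{-1}\notin H$ then has $w^2\in H$. So $w^2=1$ by \eqref{mal}, which is impossible as $G_1$ is torsion free. This proves the claim.

We may therefore put $N_1,\dots,N_4$, with zero framings, in $\B$. By \eqref{torus} and \eqref{frame}, the map equal to $1$ on $N_1$ and to $0$ on the rest of $\B$ has no extension.

For the coefficients of Theorem \ref{main2}, cancel $z$ from the second equality in \eqref{torus} and reduce modulo $h$. Modulo $h$ a skein invariant depends only on the homotopy class of the link. So its values on four distinct members of $\B$ satisfy a non-trivial relation, whatever $\B$ is.
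\end{proof}

\begin{remark}
The leaf above sweeps out an embedded torus, but it meets the other component on the way. These are the crossings that are not accounted for in \cite[Lemma 2.7 and \S3.1]{ka}.
\end{remark}

\section{Power series invariants}

\subsection{Proof of Theorem \ref{main2}}
Call a $k[[h]]$-valued invariant of framed links an \emph{$n$-solution} if it satisfies \eqref{frame} exactly and \eqref{skein} modulo $h^n$.

\begin{lemma}\label{unique}
An $n$-solution $F$ that vanishes on all initial links is zero modulo $h^n$.
\end{lemma}

\begin{proof}
Suppose that $F\equiv0 \bmod h^j$, with $j<n$. Since $h$ divides $z$ and $a-1$, crossing changes and changes of framing do not alter $F$ modulo $h^{j+1}$. Hence $F(L)\equiv F(CL)=0\bmod h^{j+1}$.
\end{proof}

For an invariant $F$ satisfying \eqref{frame}, define its \emph{error} on a skein quadruple by
$$E=F(L_+)-F(L_-)-z\,[F(L_o)-F(L_\infty)].$$
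On the quadruple $(L_r,L_l,L\sqcup U,L)$ this is
\begin{equation}\label{curl}
E=z\,[\delta F(L)-F(L\sqcup U)].
\end{equation}
A skein invariant extending $r:\B\to k[[h]]$ must therefore take the value $\delta^jr(B)$ on $B\sqcup U^j$. Lemma \ref{unique}, applied to the difference of two extensions, gives uniqueness.

For existence, let $w(L)\in\Q$ be the sum, over the components of $L$, of the linking number of the component with its framing push-off. A positive curl adds $1$ to $w$, and a crossing change adds $0$ or $\pm2$. So $\tau(L):=w(L)-w(CL)$ is an integer, and
$$F_0(L):=a^{\tau(L)}\delta^jr(B),\qquad\text{where } CL=B\sqcup U^j,$$
is a $0$-solution with the required values on the initial links.

Suppose that $F_n$ is an $n$-solution with these values. A signed singular link $L_\times$, together with a framing perpendicular to both branches at the double point, determines a skein quadruple. Let $E(L_\times)\in h^nk[[h]]$ be the error of $F_n$ on it, and let $f(L_\times)\in k$ be the coefficient of $h^n$. A change of framing multiplies all four terms of $E$ by the same power of $a$, and $a\equiv1 \bmod h$. Thus $f$ is an invariant of \emph{unframed} signed singular links. We check the hypotheses of Theorem \ref{integration}.

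(i) Reversing the sign exchanges $L_+$ with $L_-$ and $L_o$ with $L_\infty$. This negates $E$.

(ii) The invariant $L\mapsto\delta F_n(L)-F_n(L\sqcup U)$ is an $n$-solution that vanishes on the initial links. By Lemma \ref{unique} it is divisible by $h^n$. So \eqref{curl} is divisible by $h^{n+1}$.

(iii) Expanding both sides into sixteen values of $F_n$ shows that
\begin{multline*}
E(L_{\times+})-E(L_{\times-})-z\,[E(L_{\times o})-E(L_{\times\infty})]\\
=E(L_{+\times})-E(L_{-\times})-z\,[E(L_{o\times})-E(L_{\infty\times})].
\end{multline*}
The terms $zE$ are divisible by $h^{n+1}$, so the coefficients of $h^n$ give (iii).

Let $g$ be the invariant provided by Theorem \ref{integration}, and put
$$F_{n+1}(L):=F_n(L)-h^na^{\tau(L)}g(L).$$
This satisfies \eqref{frame} and agrees with $F_n$ on the initial links. Modulo $h^{n+1}$ its error is $h^n[f(L_\times)-g(L_+)+g(L_-)]=0$, so it is an $(n+1)$-solution. The $F_n$ converge $h$-adically to a skein invariant extending $r$. \qed

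\subsection{Proof of Theorem \ref{main}}
The element $z$ of \eqref{coeff} has constant term $2i$. It therefore cannot be reached from Theorem \ref{main2} by a formal change of variables, as is proposed in \cite[\S4.1]{ka}. However, $2i$ and $i-1$ are $2$-adically small, and this suffices. Evaluating integral series $p$-adically at roots of unity is a familiar device in quantum topology; see \cite{habiro}.

\begin{lemma}\label{onto}
Every map $r:\B\to\Lam$ extends to an element of $\Sk^*(M)$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{main2} with $k=\Z[s^{\pm1}]$ and the parameters
$$a_0=1+h,\qquad z_0=s(a_0-a_0^{-1}),\qquad \delta=1+s^{-1}.$$
For $B\in\B$, let $F_B$ be the skein invariant equal to $1$ on $B$ and to $0$ on the rest of $\B$.

Let $\Z_2$ be the ring of $2$-adic integers and $K=\Q_2(i)$. Define a ring homomorphism $\theta$ as the composite
$$k[[h]]\longrightarrow\Z_2[i][[\sigma,\eta]]\longrightarrow K[[x,y]].$$
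The first map is $s\mapsto1+\sigma$, $h\mapsto i-1+i\eta$. It exists because the middle ring is complete with respect to its maximal ideal $(i-1,\sigma,\eta)$. The second map substitutes $\sigma=\cosh x/\cosh y-1$ and $\eta=e^y-1$, which have no constant term. Then $\theta(a_0)=ie^y$ and $\theta(z_0)=2i\cosh x$. These are the series $a$ and $z$ of \eqref{coeff}, and they lie in $\Q(i)[[x,y]]$.

Put $V=K^\B$. The invariant $\Theta(L):=(\theta F_B(L))_{B\in\B}\in V[[x,y]]$ satisfies \eqref{skein} and \eqref{frame}, and $\Theta(B)$ is the coordinate vector $e_B\in V$. The $e_B$ are linearly independent, so there is a $\Q(i)$-linear map $\ell:V\to\Lam$ with $\ell(e_B)=r(B)$. The formula
$$\sum v_{pq}\,x^py^q\longmapsto\sum\ell(v_{pq})\,x^py^q$$
extends $\ell$ to a $\Q(i)[[x,y]]$-linear map $V[[x,y]]\to\Lam$. Then $\ell\circ\Theta$ is a skein invariant extending $r$.
\end{proof}

\begin{remark}
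Other conventions for the handedness of curls and smoothings replace $a$ by $a^{-1}$ or $z$ by $-z$. The same proof applies, with $1+h\mapsto(i+i\eta)^{\pm1}$ and $s\mapsto\pm(1+\sigma)$.
\end{remark}

\begin{lemma}\label{dual}
The dual of a countably generated $\Lam$-module $N$ is a product of at most countably many copies of $\Lam$.
\end{lemma}

\begin{proof}
Let $I=\C[x^{-1},y^{-1}]$ be the injective hull of the residue field of $\Lam$. By Matlis \cite{matlis}, $\Hom(I,I)=\Lam$, and the direct sums of copies of $I$ are exactly the injective modules in which each element is killed by a power of $(x,y)$.

Tensoring a countable free presentation of $N$ with $I$ gives an exact sequence
$$0\to W\to I_1\to I_0\to N\otimes I\to0,$$
where $I_0,I_1$ are countable direct sums of copies of $I$. Since $\Lam$ has global dimension two, $\Ext^1(-,N\otimes I)=\Ext^3(-,W)=0$. So $N\otimes I$ is injective. Being a quotient of $I_0$, it is a direct sum of $\kappa$ copies of $I$, and counting dimensions over $\C$ gives $\kappa\leq\aleph_0$. Finally,
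$$\Hom(N,\Lam)=\Hom(N,\Hom(I,I))=\Hom(N\otimes I,I)\cong\Lam^{\kappa}.$$
\end{proof}

We can now finish the proof of Theorem \ref{main}. There are countably many framed links, so $\Sk^*(M)\cong\Lam^\kappa$ with $\kappa\leq\aleph_0$. By Lemma \ref{onto}, this module maps onto $\Lam^\B=S^*(\hat\pi)$.

If $\pi_1(M)\neq1$, then $\B$ is countably infinite and $\Lam^\B$ is not finitely generated. Hence $\kappa=\aleph_0$, and $\Sk^*(M)\cong\Lam^\B$.

If $\pi_1(M)=1$, then $\B=\{U\}$, and $M=S^3$ by Perelman's theorem \cite{mt}. Since $z$ is invertible, the usual reduction to descending diagrams \cite{kau} shows that $U$ generates $\Sk(S^3)$. So restriction to $\B$ is also injective. \qed

\subsection{Failure of uniqueness when $z$ is invertible}

\begin{proof}[Proof of Proposition \ref{false}(b)]
Let $1\neq c\in\pi_1(M)$. The positive powers of $c$ have different translation lengths, so they are distinct in $\hat\pi$. Start with a framed knot $K_0$ representing $c$, and suppose that $K_n$ represents $c^m$, where $m=5^n$. By pushing a finger of $K_n$ along a suitable loop, isotope it to show a crossing whose two lobes represent $c^{3m}$ and $c^{-2m}$. Changing this crossing gives a knot $K_n'$ homotopic to $K_n$. One smoothing is a link $J_n$ with components in the classes of $c^{3m}$ and $c^{2m}$. The other is a knot $K_{n+1}$ representing $c^{5m}$. Thus, for some signs $\epsilon_n$, every skein invariant satisfies
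$$F(K_n)-F(K_n')=\epsilon_nz\,[F(K_{n+1})-F(J_n)].$$

Choose $\B$ to contain all the $K_n'$ and $J_n$, with zero framings. The numbers $5^n$, $2\cdot5^n$, $3\cdot5^n$ are all distinct, so the components of these links can be taken as the initial knots of their classes. Let $\B'$ be obtained from $\B$ by replacing each $K_n'$ with $K_n$. By Lemma \ref{onto}, applied to $\B'$, there is $F\in\Sk^*(M)$ with
$$F(K_0)=1,\qquad F(K_{n+1})=\epsilon_nz^{-1}F(K_n),$$
and $F=0$ on the rest of $\B'$. Then $F(K_n')=0$ for all $n$. So $F$ is non-zero and vanishes on $\B$.
\end{proof}

\end{document}
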